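\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,natbib}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\og}{\overline{g}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\hth}{\widehat{\theta}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Minimum divergence estimates under misspecification]
{Minimum Divergence Estimates under Misspecification: Existence of the
Projection and Extreme Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study minimum divergence estimates and test statistics, including the
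empirical likelihood ones, in misspecified moment condition models. We assume
neither bounded moment functions nor an interior dual solution. Under second
moment conditions, the estimated divergence has a root-$n$ limit if and only
if the true distribution has a projection on the model. When there is no
projection, we identify the dominant term and obtain limiting distributions.
In Gaussian location models the estimate converges at the rate $\sqrt{\log n}$
to an explicit normal mixture; with regularly varying tails it may have no
constant limit. We also show that Schennach's theorem on the failure of
root-$n$ consistency, and her conjecture for Cressie--Read estimates, are false
as stated, and we prove a corrected version for location models.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and notation}

\noindent Let $X_1,\ldots,X_n$ be i.i.d.\ copies of a random vector $X$ with
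law $P_0$, and let $P_n$ be their empirical measure. Given a function
$g(x,\theta)\in\R^l$, $\theta\in\Theta\subset\R^d$, consider the sets of
signed finite measures
\[
\cM_\theta:=\Big\{Q:\ \int dQ=1,\ \int g(x,\theta)\,dQ(x)=0\Big\},\qquad
\cM:=\bigcup_{\theta\in\Theta}\cM_\theta .
\]
Minimizing a divergence between $\cM$ and $P_n$ gives an estimate $\hth$ and a
test statistic $2n\hD$. Empirical likelihood (EL) is the best known example.
We are concerned with two questions that arise when $P_0\notin\cM$.

\textit{Problem 1}: When do $\hD$ and $\hth$ obey root-$n$ asymptotics?

\textit{Problem 2}: What are their limiting distributions otherwise?\\

\noindent The correctly specified case is treated in \citet{NS}. Under
misspecification, the main theorem of \citet[Section 5.3]{BK} gives the
asymptotic normality of $\hD$, and of $\hth$ jointly with the Lagrange
multiplier; see also \citet{CHS} for EL. It requires the population multiplier
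to be interior to its domain for every $\theta$. As those authors note, this
excludes common models with unbounded $g$. \citet{Sch} stated that the EL
estimate is never root-$n$ consistent when $g$ is unbounded in all directions,
and conjectured the same behavior for the other Cressie--Read estimates whose
tilting function has a pole. \citet{AD} give a negative result for the
Hellinger distance, and \citet{Sue} points out an identification problem for
exponential tilting. For a single constraint and a fixed $\theta$, \citet{GC}
obtain the leading term of the EL statistic under conditions on the sample
maxima and their spacings, but no limiting distribution. \citet{DA} prove a
central limit theorem with a boundary multiplier for the $\mathrm{KL}_{\inf}$
statistic on $[0,1]$. That statistic differs from EL in that its dual domain
does not depend on the sample.\\

\noindent The results of the present paper are as follows.
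\begin{enumerate}
\item[1)] We replace the interiority hypothesis by a necessary and sufficient
condition. Under second moment conditions, $\sqrt n(\hD-D)$, where $D$ is the
divergence between $\cM$ and $P_0$, has a finite limit in distribution if $P_0$
has a projection on $\cM$, and tends to $+\infty$ otherwise (Theorem
\ref{t1}). The asymptotic normality of the estimates extends to boundary
multipliers (Theorem \ref{t2}).
\item[2)] For the power divergences of index $\gamma<1$ we determine the
remainder term up to a factor $1+o(1)$, uniformly in $\theta$ and with no
assumption on the shape of the tails (Theorem \ref{t3}).
\item[3)] We obtain limiting distributions of both $\hD$ and $\hth$ in the
absence of a projection (Theorems \ref{t4} and \ref{t5}). To our knowledge
none was known, even for EL with Gaussian data.
\item[4)] We give a counterexample to the theorem and the conjecture of
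\citet{Sch}, and prove their conclusion in location models under an additional
condition (Theorem \ref{t6}).
\end{enumerate}

\noindent Section 2 introduces the estimates. Section 3 relates projections to
the dual problem. Section 4 states the asymptotic results and Section 5 lists
what remains open. The proofs are in the Appendix. We write $Pf:=\int f\,dP$,
$|\cdot|$ for the Euclidean norm and $\Rightarrow$ for convergence in
distribution. Outer probability is understood where needed.

\section{Statistical divergences and minimum divergence estimates}

\noindent Let $\varphi:\R\to[0,+\infty]$ be closed, strictly convex on its
domain and essentially smooth. We assume that it is $\mathcal C^2$ with
$\varphi''>0$ on the interior of its domain, that this interior contains $1$,
and that $\varphi(1)=0$, $\varphi''(1)=1$. Put
$D_\varphi(Q,P):=P\varphi(dQ/dP)$ if $Q\ll P$, and $+\infty$ otherwise. We
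assume that
\[
D:=\inf_{Q\in\cM}D_\varphi(Q,P_0)
\]
is finite. A measure attaining the infimum is a \textit{projection} of $P_0$
on $\cM$. Let $\Theta^*$ be the set of those $\theta$ for which $\cM_\theta$
contains such a projection.

The convex conjugate $\psi$ of $\varphi$ is $\mathcal C^2$ with $\psi''>0$ on
the interior $]a^*,b^*[$ of its domain, and $\psi(0)=0$,
$\psi'(0)=\psi''(0)=1$. With $\og:=(1,g^\top)^\top$,
$t=(t_0,\ldots,t_l)^\top$ and $z=(t,\theta)$, set
\[
h(x,z):=t^\top\og(x,\theta),\qquad m(x,z):=t_0-\psi(h(x,z)),\qquad
F(z):=P_0m(z).
\]
Following \citet{BK}, we define the estimates in dual form:
\[
\hD(\theta):=\sup_{t\in\R^{1+l}}P_nm(t,\theta),\qquad
\hD:=\inf_{\theta\in\Theta}\hD(\theta).
\]
The estimate $\hth$ is any point with $\hD(\hth)\le\hD+o_P(1/n)$, and
$\widehat t$ is a maximizer of $P_nm(\cdot,\hth)$ when there is one.

The power divergences are given by
$\varphi_\gamma(x)=(x^\gamma-\gamma x+\gamma-1)/(\gamma(\gamma-1))$, extended
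by continuity to $\gamma=0$ (EL) and $\gamma=1$ (exponential tilting). For
$\gamma<1$, with $\kappa:=1-\gamma$ and $b:=1/\kappa$,
\begin{equation}\label{power}
\varphi_\gamma'<b,\qquad \psi'(s)=(1-\kappa s)^{-b},\qquad
\psi''(s)=\psi'(s)^{1+\kappa}\qquad(s<b).
\end{equation}
For $\gamma=1$ we have $\kappa=0$ and $\psi'(s)=e^s$.

\section{Dual representation and existence of the projection}

\noindent By Fenchel's inequality, $D_\varphi(Q,P)\ge Pm(t,\theta)$ for
$Q\in\cM_\theta$ (weak duality). We recall from \citet[Section 4]{BK} the
following converse. If $g(\cdot,\theta)$ is $P$-integrable and some
$Q\in\cM_\theta$ has a $P$-density with values in a compact subset of the
interior of $\operatorname{dom}\varphi$, then
$\inf_{\cM_\theta}D_\varphi(\cdot,P)=\max_tPm(t,\theta)$. For $P=P_0$ we denote
a maximizer by $t^*(\theta)$. The primal infimum need not be attained; see
\citet{BL}.

\begin{assumption}\label{a1}
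a) $\Theta$ is compact. There is a function $L$ such that
$|\og(x,\theta)|\le L(x)$ and
$|g(x,\theta)-g(x,\theta')|\le L(x)|\theta-\theta'|$. For each $\theta$, the
components of $\og(\cdot,\theta)$ are linearly independent in $L^1(P_0)$.

b) There is a bounded Borel map $\tau:\Theta\to\R^{1+l}$ with
$F(\tau(\theta),\theta)\ge D$ for all $\theta$. We denote by $\Gamma$ the
closure of $\{(\tau(\theta),\theta):\theta\in\Theta\}$.

c) There is a function $A>0$ such that, $P_0$-a.s.,
\[
I(x):=\Big[\min_{z\in\Gamma}h(x,z)-\frac1{A(x)},\
\max_{z\in\Gamma}h(x,z)+\frac1{A(x)}\Big]\subset\ ]a^*,b^*[,
\]
and, with $w(x):=\max_{z\in\Gamma}|\psi'(h(x,z))|$ and
$W(x):=\max_{I(x)}\psi''$,
\[
P_0\big[(1+w^2+W+A^2)L^2\big]<\infty .
\]
\end{assumption}

\begin{remark}\label{r1}
The natural choice in b) is $\tau=t^*$, but any multiplier that certifies the
lower bound $D$ will do. For $\varphi_\gamma$ with $\gamma\le1$ we may take
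$A=2(1+\kappa)w^\kappa$, and c) then reads $P_0[(1+w+w^\kappa)^2L^2]<\infty$.
For EL this is $P_0[(1+w)^2L^2]<\infty$, an envelope version of the finite
variance of the score. The multipliers may lie on the boundary of their
domain. Our moment conditions are uniform in $\theta$, and they are not
formally nested with those of \citet{BK}.
\end{remark}

\begin{remark}\label{r2}
If $D=0$ we may take $\tau=0$, and b), c) reduce to $P_0L^2<\infty$. This
covers correct specification. It also covers the case where $\gamma<1$ and
$u^\top g(X,\theta)$ is unbounded above for every $u\ne0$. Indeed, the means of
$g(\cdot,\theta)$ under probabilities with bounded $P_0$-density then form a
convex set contained in no half-space, hence all of $\R^l$. Choose such a $Q_1$
with mean $-P_0g(\theta)/c$. Then $Q=(P_0+cQ_1)/(1+c)\in\cM_\theta$, and
$D_\varphi(Q,P_0)\le\varphi(1/(1+c))+bc\to0$ as $c\downarrow0$. Thus $D=0$, and
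there is no projection unless $P_0\in\cM$.
\end{remark}

\noindent For $z\in\Gamma$ put
\[
\delta(z):=P_0\,\partial_tm(z)=(1,0,\ldots,0)^\top-P_0[\psi'(h(z))\og(\theta)],
\qquad H(z):=P_0[\psi''(h(z))\og(\theta)\og(\theta)^\top],
\]
and $\delta_n(z):=P_n\partial_tm(z)$. The functions $F,\delta,H$ are continuous
on $\Gamma$ by dominated convergence. Moreover $F\ge D$ on $\Gamma$, and $H$ is
positive definite.

\begin{proposition}\label{p1}
Under Assumption \ref{a1},
\[
\Gamma_0:=\{z\in\Gamma:F(z)=D,\ \delta(z)=0\}
=\{(\tau(\theta),\theta):\theta\in\Theta^*\}.
\]
If $\theta\in\Theta^*$, then $(\tau(\theta),\theta)$ is the only point of
$\Gamma$ with second coordinate $\theta$.
\end{proposition}

\section{Asymptotic properties under misspecification}

\subsection{A necessary and sufficient condition for root-$n$ asymptotics}
Let $\mathbb G$ be the centered Gaussian process on $\Gamma$ with the
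covariance of $m(X,z)$.

\begin{theorem}\label{t1}
Let Assumption \ref{a1} hold.
\begin{enumerate}
\item[1)] If $P_0$ has a projection on $\cM$, then
$\sqrt n(\hD-D)\Rightarrow\min_{z\in\Gamma_0}\mathbb G(z)$. If
$\Theta^*=\{\theta^*\}$, the limit is centered normal with variance
$\operatorname{Var}m(X,\tau(\theta^*),\theta^*)$.
\item[2)] If $P_0$ has no projection on $\cM$, then $\sqrt n(\hD-D)\to+\infty$
in probability. Moreover, $\sqrt n\,|(\widehat t,\hth)-z|\to\infty$ in
probability for every $z\in\Gamma$ with $F(z)=D$.
\end{enumerate}
\end{theorem}

\noindent The points $z$ in part 2 include every pseudo-true pair
$(t^*(\theta^*),\theta^*)$ with $F(t^*(\theta^*),\theta^*)=D$. Hence both
conclusions of the main theorem of \citet{BK} fail when there is no
projection. The limit in part 1 has the form familiar from stochastic
programming \citep{Sha}. We now turn to the estimates.

\begin{assumption}\label{a2}
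a) $\Theta^*=\{\theta^*\}$ with $\theta^*\in\operatorname{int}\Theta$; put
$z^*:=(\tau(\theta^*),\theta^*)$. b) $g(x,\cdot)$ is $\mathcal C^2$ on a
neighborhood $N$ of $\theta^*$, and $P_0[wL_2]<\infty$, where
$L_2:=\sup_{N}|\partial_\theta^2g|$. c) The matrix $S:=P_0\partial_z^2m(z^*)$
is nonsingular. d) $P_0(AL)^\alpha<\infty$ for some $\alpha>2$.
\end{assumption}

\begin{theorem}\label{t2}
Under Assumptions \ref{a1} and \ref{a2}, $\widehat t$ exists with probability
tending to one, and
\[
\sqrt n\big((\widehat t,\hth)-z^*\big)\Rightarrow
\mathcal N\big(0,\ S^{-1}P_0[\partial_zm(z^*)\,\partial_zm(z^*)^\top]S^{-1}\big).
\]
\end{theorem}

\begin{remark}
Only the projection has to be unique. The map
$\theta\mapsto\inf_{\cM_\theta}D_\varphi(\cdot,P_0)$ may be constant, as in
Remark \ref{r2}. Boundedness of $g$ is not needed, and it is not sufficient
either. Take EL with $g=x-\theta$, a fixed $\theta\in[1/3,1[$, and $X$ of
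density $3(1-x)^2$ on $[0,1]$. Then $t^*=(0,1/(1-\theta))^\top$ is a boundary
point, $w=(1-\theta)/(1-x)$ is square integrable, and
$\delta=\frac12(3\theta-1)(1,1-\theta)^\top$. So $\sqrt n(\hD-D)$ is
asymptotically normal for $\theta=1/3$, and tends to $+\infty$ for
$\theta>1/3$.
\end{remark}

\subsection{The remainder term for the power divergences}
For $z=(\tau(\theta),\theta)$ consider the quadratic program
\[
e_n(\theta):=\max\Big\{u^\top\delta_n(z)-\tfrac12u^\top H(z)u\ :\
(\tau(\theta)+u)^\top\og(X_i,\theta)\le b,\ i=1,\ldots,n\Big\}.
\]

\begin{theorem}\label{t3}
Let $\varphi=\varphi_\gamma$ with $\gamma<1$. Suppose that Assumption \ref{a1}
holds with a continuous $\tau$, and that $\tau(\theta)$ maximizes
$F(\cdot,\theta)$ for every $\theta$. Then almost surely, uniformly in
$\theta$,
\[
\hD(\theta)=P_nm(\tau(\theta),\theta)+(1+o(1))\,e_n(\theta).
\]
\end{theorem}

\noindent When $\delta(z)=0$ we have $e_n(\theta)=O_P(1/n)$. Otherwise
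$\sqrt n\,e_n(\theta)\to\infty$ by Theorem \ref{t1}, and the size of
$e_n(\theta)$ is set by the observations whose constraints are active.

\subsection{Limiting distributions in the absence of a projection}
Put $\mu(\theta):=P_0g(\theta)$, and
$s_n(\theta,u):=\max_{i\le n}u^\top g(X_i,\theta)$ for $u$ in the unit sphere
$\mathbb S$ of $\R^l$. The next result does not use Assumption \ref{a1}.

\begin{assumption}\label{a3}
a) $\varphi=\varphi_\gamma$ with $\gamma\le1$, $\Theta$ is compact,
$g(x,\cdot)$ is continuous, and $L:=\sup_\theta|g(\cdot,\theta)|$ is
integrable. b) For some $a_n\to\infty$, $s_n/a_n\Rightarrow s$ in
$\mathcal C(\Theta\times\mathbb S)$, where $\min s>0$ a.s. c) If $\gamma=1$,
the tail of $L$ is regularly varying with index $-\alpha<-1$, and
$nP_0(L>a_n)\to1$.
\end{assumption}

\begin{theorem}\label{t4}
Let Assumption \ref{a3} hold. Put $b_n:=b$ if $\gamma<1$, and
$b_n:=\log(n/a_n)$ if $\gamma=1$.
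\begin{enumerate}
\item[1)] In the uniform norm on $\Theta$,
\[
\frac{a_n}{b_n}\hD(\cdot)\Rightarrow J(\cdot),\qquad
J(\theta):=\max_{u\in\mathbb S}\frac{-u^\top\mu(\theta)}{s(\theta,u)}.
\]
Hence $(a_n/b_n)\hD\Rightarrow\min J$, and $\hth\Rightarrow\arg\min J$ if this
minimizer is a.s.\ unique.
\item[2)] Let $g(x,\theta)=x-f(\theta)$ with $f$ continuous on the compact set
$\Theta$. Let $X$ be multivariate regularly varying with index $\alpha>1$ and a
spectral measure of full support. Then Assumption \ref{a3} holds. If $\mu$ does
not vanish and $\mu/|\mu|$ is one-to-one, then $\liminf_n\PP(\hth\in O)>0$ for
every nonempty open $O\subset\Theta$.
\end{enumerate}
\end{theorem}

\begin{remark}
In part 2, $\hth$ has no constant limit unless $\Theta$ is a single point.
This holds however large $\alpha$ is, and for exponential tilting as well as
EL. If $1<\alpha<2$, then $\sqrt n\,\hD\to0$ in probability although there is
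no projection. The exponent $2$ in Assumption \ref{a1}.c therefore cannot be
lowered in Theorem \ref{t1}.
\end{remark}

\begin{remark}
Let $g(x,\theta)=B(\theta)x+f(\theta)$, with $X$ nondegenerate Gaussian and
$B$, $f$ continuous, $B(\theta)$ of rank $l$. Assumption \ref{a3}.b holds with
$a_n=\sqrt{2\log n}$ and $s^2=u^\top\Sigma(\theta)u$, where
$\Sigma(\theta):=\operatorname{Var}g(X,\theta)$. So
$J^2=\mu^\top\Sigma^{-1}\mu$. For every $\gamma<1$, $\hth$ converges to the
minimizer of this continuous updating criterion when it is unique.
\end{remark}

\noindent In the Gaussian location model the fluctuations can be computed. Let
$X\sim\mathcal N(\nu,\Sigma)$ in $\R^l$ with $\Sigma$ nonsingular, and let
$g(x,\theta)=x-B\theta$, $\Theta=\R^d$, where $B$ has rank $d$ and
$k:=l-d\ge1$. The case $d=0$ is that of a simple hypothesis. Put
\[
\Xi:=(B^\top\Sigma^{-1}B)^{-1},\qquad \theta^\circ:=\Xi B^\top\Sigma^{-1}\nu,
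\qquad \rho:=|\Sigma^{-1/2}(\nu-B\theta^\circ)| .
\]
Let $R=R_n\sim\sqrt{2\log n}$ solve $ne^{-R^2/2}=\sqrt{2\pi}\,R$, and set
\[
c_n:=\frac{\rho b}{R}+\frac{\rho^2-b^2}{2R^2}
+\frac1{R^3}\Big(\frac{2-\gamma}{6}(\rho^3+3\rho b^2)-\rho b\Big).
\]
Consider the following independent variables: $Z\sim\mathcal N(0,\Xi)$;
$T$, Gamma distributed with shape $k$ and scale $1$; $p$, uniform on the simplex
$\{p\in[0,1]^k:\sum p_j=1\}$; and $(\zeta_1,\ldots,\zeta_k)$, standard Gaussian
points of $\R^{k-1}$ whose joint law is reweighted by the squared volume of
their convex hull. For $k=1$, $\zeta_1=0$. Here and in Theorem \ref{t6},
$\hth$ is the exact minimizer of $\hD(\cdot)$.

\begin{theorem}\label{t5}
If $\varphi=\varphi_\gamma$ with $\gamma<1$, and $\rho>0$, then jointly
\[
\sqrt{2\log n}\,(\hth-\theta^\circ)\Rightarrow\rho\,|p|\,Z,\qquad
\frac{R^3}{\rho b}(c_n-\hD)\Rightarrow
\frac12\Big|\sum_{j=1}^kp_j\zeta_j\Big|^2-\log T .
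\]
\end{theorem}

\begin{remark}
For $k=1$ the first limit is normal and the second is Gumbel. This covers the
bivariate normal example of \citet[Section 2.3]{Sch}. For EL with $l=1$ and
$d=0$, the leading term $\rho/R$ is due to \citet{GC}. The weighted Gaussian
simplex is a known object in the geometry of Gaussian samples; see \citet{GKT}.
\end{remark}

\subsection{Root-$n$ consistency of the parameter estimate alone}
Theorem 1 of \citet{Sch} assumes that $\Theta$ is compact, $g$ is
$\mathcal C^2$ in $\theta$, $\sup_\theta\E|g|^2<\infty$,
$\inf_\theta|\mu(\theta)|>0$, and $\sup_xu^\top g(x,\theta)=\infty$ for all
$\theta$ and all $u\in\mathbb S$. It asserts that the EL estimate is root-$n$
consistent for no point of $\Theta$. Her conjecture concerns, in our
parametrization, all $\gamma<1$. Theorem \ref{t1} gives a statement of this
kind for the pair $(\widehat t,\hth)$. For $\hth$ alone, a further hypothesis
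is needed.

\begin{theorem}\label{t6}
Let $\varphi=\varphi_\gamma$ with $\gamma<1$, $X=(U,V)\in\R\times\R^k$ and
$g=(U-\theta,V)$. Assume that $\E|V|^2<\infty$, $\E V\ne0$, and $u^\top V$ is
unbounded above for every $u\ne0$.
\begin{enumerate}
\item[1)] If $\Theta=\R$ and the conditional density of $U$ given $V$ is
bounded by a constant, then $\sup_{c}\PP(\sqrt n\,|\hth-c|\le K)\to0$ for every
$K$.
\item[2)] Let $\Theta=[-1,1]$, $V\sim\mathcal N(-1,1)$ and $U=e^{-V^2}\xi$,
with $\xi$ standard normal and independent of $V$. All the hypotheses of
Schennach's theorem hold, and yet
$\sqrt n\,\hth\Rightarrow\mathcal N(0,\E e^{-2V^2})$.
\end{enumerate}
\end{theorem}

\section{Concluding remarks and possible developments}

\noindent Under Assumption \ref{a1}, a root-$n$ limit for the test statistic,
and hence the normal approximation to the power proposed by \citet{BK}, is
available only when the projection exists. Two questions are not settled here.
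We have no criterion for the root-$n$ consistency of $\hth$ alone in general
nonlinear models; by Theorem \ref{t6}, it cannot depend only on the support of
$P_0$ and the existence of moments. Also, when $D>0$ and there is no
projection, Theorem \ref{t3} reduces the problem to a quadratic program, but we
have not computed the limiting distribution of that program.

\section{Appendix}

\noindent The letters $c,C$ denote positive constants unless defined otherwise.
We put $\chi(s):=\psi(s)-s\ge0$.\\

\noindent\textbf{Proof of Proposition \ref{p1}.}
Let $z=(t,\theta)\in\Gamma$ and $Q=fP_0\in\cM_\theta$. Since $P_0[fh(z)]=t_0$,
\[
D_\varphi(Q,P_0)-F(z)=P_0[\varphi(f)+\psi(h(z))-fh(z)]\ge0,
\]
with equality if and only if $f=\psi'(h(z))$ a.s. If $z\in\Gamma_0$, then
$\psi'(h(z))P_0$ belongs to $\cM_\theta$ and has divergence $D$, so
$\theta\in\Theta^*$. Conversely, let $Q\in\cM_\theta$ be a projection on $\cM$.
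For every $z=(t,\theta)\in\Gamma$ we get $D\ge F(z)\ge D$. So $f=\psi'(h(z))$
and $\delta(z)=0$. This determines $t$, by the injectivity of $\psi'$ and
linear independence. \qed\\

\noindent\textbf{Proof of Theorem \ref{t1}.}
For $z\in\Gamma$ and any $z'$ we have $|h(z')-h(z)|\le CL|z'-z|$. As $\psi'$ is
monotone,
\[
|m(z')-m(z)|\le(1+CwL)|z'-z|,\qquad z,z'\in\Gamma .
\]
Also $|m(z)|\le C(1+w)L$. Hence
$\mathbb G_n:=\sqrt n(P_n-P_0)m\Rightarrow\mathbb G$ in $\mathcal C(\Gamma)$
\citep[Example 19.7]{vdV}. By the uniform law of large numbers (ULLN),
$\sup_\Gamma|\delta_n-\delta|\to0$ a.s.

\textit{Lower bound.} We use a small trial multiplier, as \citet{NS} do under
the model. Let $r_n:=1/\max_{i\le n}(AL)(X_i)$. Since $AL$ is square
integrable, $\sqrt n\,r_n\to\infty$ a.s. If $z=(t,\theta)\in\Gamma$ and
$|u|\le r_n$, then $h(X_i,t+u,\theta)\in I(X_i)$ for all $i\le n$. By Taylor's
formula,
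\begin{equation}\label{step}
\hD(\theta)\ge P_nm(z)+u^\top\delta_n(z)-\tfrac12P_n[WL^2]\,|u|^2 .
\end{equation}
Fix $K$ and take $u=Kn^{-1/2}\delta(z)/|\delta(z)|$, or $u=0$ if $\delta(z)=0$.
The function $\pi:=F-D+|\delta|$ is continuous and nonnegative on $\Gamma$, with
zero set $\Gamma_0$. We obtain, uniformly in $z=(t,\theta)\in\Gamma$,
\begin{equation}\label{low}
\sqrt n(\hD(\theta)-D)\ge\mathbb G_n(z)+K\pi(z)-o_P(1).
\end{equation}

\textit{Upper bound.} Let $z=(t,\theta)\in\Gamma_0$ and
$E_K:=\{AL\le K,\ \min_I\psi''\ge1/K\}$. For $K$ large, the matrix
$P_0[\og\,\og^\top\one_{E_K}]$ is positive definite. The Taylor remainder of
the convex function $\psi$ is nonnegative. Keeping it only on $E_K$, we get for
large $n$
\[
P_nm(t+u,\theta)-P_nm(z)\le u^\top\delta_n(z)-c|u|^2,\qquad|u|\le1/K .
\]
Here $\delta_n(z)=O_P(n^{-1/2})$, because $\delta(z)=0$. With probability
tending to one the right side is negative for $|u|=1/K$, and by concavity the
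left side is then negative for $|u|\ge1/K$. Therefore
\begin{equation}\label{up}
\hD(\theta)\le P_nm(z)+O_P(1/n).
\end{equation}

1) For every $K$ and every finite $\Gamma_1\subset\Gamma_0$,
\[
\min_\Gamma(\mathbb G_n+K\pi)-o_P(1)\le\sqrt n(\hD-D)\le
\min_{\Gamma_1}\mathbb G_n+o_P(1).
\]
Let $n\to\infty$. Then let $K\to\infty$, and let $\Gamma_1$ increase to a dense
subset of $\Gamma_0$. By compactness and the continuity of $\mathbb G$, both
bounds tend to $\min_{\Gamma_0}\mathbb G$.

2) Now $\min_\Gamma\pi>0$, and the first claim follows from (\ref{low}) since
$K$ is arbitrary. If $z\in\Gamma$ and $F(z)=D$, the convexity of $\psi$ gives
\[
\hD\le P_nm(\widehat t,\hth)\le P_nm(z)+(1+CP_n[wL])\,|(\widehat t,\hth)-z|.
\]
As $P_nm(z)=D+O_P(n^{-1/2})$, the second claim follows. \qed\\

\noindent\textbf{Proof of Theorem \ref{t2}.}
Put $z_n:=(\tau(\hth),\hth)$. By (\ref{low}) and (\ref{up}),
$K\pi(z_n)\le2\sup_\Gamma|\mathbb G_n|+o_P(1)$ for every $K$. Hence
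$z_n\to z^*$ in probability.

\textit{Step 1: local expansion.} Write $\Delta=z-z^*=(u,\vartheta)$. There are
functions $\omega_\eta$, with $P_0\omega_\eta\to0$ as $\eta\downarrow0$, such
that
\begin{equation}\label{exp}
\begin{split}
\big|m(z)-m(z^*)-\Delta^\top\partial_zm(z^*)
-\tfrac12\Delta^\top\partial_z^2m(z^*)\Delta\big|&\le\omega_\eta|\Delta|^2,\\
\big|\partial_tm(z)-\partial_tm(z^*)-\partial_z\partial_tm(z^*)\Delta\big|
&\le\omega_\eta|\Delta|,
\end{split}
\end{equation}
whenever $|\Delta|\le\eta$ and $h(x,z)\in I(x)$. Indeed, for almost every $x$
the normalized remainders tend to $0$, since $m(x,\cdot)$ is $\mathcal C^2$
near $z^*$. To dominate them, expand $\psi$ and $\psi'$ in the scalar variable
between $h(x,z^*)$ and $h(x,z)$, which both lie in the interval $I(x)$. Then use
$|h(z)-h(z^*)|\le CL|\Delta|$ and $|\partial_z^2h|\le C(L+L_2)$. This gives the
integrable bound $C(WL^2+wL+wL_2)$.

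\textit{Step 2: population growth.} Partition $S$ according to $(t,\theta)$, so
that $S_{11}=-H$ with $H:=H(z^*)$. Put $q:=S_{11}u+S_{12}\vartheta$ and
$\Omega:=S_{22}+S_{21}H^{-1}S_{12}$. Then $|\Delta|$ is comparable to
$|q|+|\vartheta|$, and
$\Delta^\top S\Delta=\vartheta^\top\Omega\vartheta-q^\top H^{-1}q$. With
$\beta:=P_0\partial_\theta m(z^*)$, (\ref{exp}) gives, for $z\in\Gamma$,
\[
0\le F(z)-D=\beta^\top\vartheta+\tfrac12\vartheta^\top\Omega\vartheta
-\tfrac12q^\top H^{-1}q+o(|q|^2+|\vartheta|^2).
\]
By Proposition \ref{p1} and compactness, $\tau(\theta)\to\tau(\theta^*)$ as
$\theta\to\theta^*$. So
$0\le\beta^\top\vartheta+\frac12\vartheta^\top\Omega\vartheta+o(|\vartheta|^2)$
for all small $\vartheta$. Thus $\beta=0$ and $\Omega$ is positive
semidefinite. It is definite because $S$ is nonsingular. It follows that
$F(z)-D+q^\top H^{-1}q\ge c|\Delta|^2$ near $z^*$ in $\Gamma$. Consequently,
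for some $c_0>0$ and each such $z$,
\begin{equation}\label{alt}
F(z)-D\ge c_0|\Delta|^2\qquad\text{or}\qquad|q|\ge c_0|\Delta| .
\end{equation}

\textit{Step 3: rate.} Take $z=z_n$, and put $y:=\sqrt n|\Delta|$ and
$\lambda:=1-2/\alpha$. We may suppose that $y\ge1$ and $|\Delta|\le1$. By
Assumption \ref{a2}.d, eventually $\sqrt n\,r_n\ge n^{\lambda/2}\ge y^\lambda$.
By (\ref{exp}), $\delta_n(z_n)=q+O_P(n^{-1/2})+o_P(|\Delta|)$. In the first case
of (\ref{alt}), apply (\ref{step}) with the increment $0$. In the second, apply
it with the increment $c_1n^{-1/2}y^\lambda q/|q|$, where $c_1$ is a small
constant; its norm is at most $\min(r_n,c_1|\Delta|)$. In both cases, with
probability tending to one,
\begin{equation}\label{gain}
n\big(\hD(\hth)-P_nm(z^*)\big)\ge cy^{1+\lambda}-O_P(1)\,y^\lambda
-\sqrt n\,|\mathbb G_n(z_n)-\mathbb G_n(z^*)| .
\end{equation}
The maximal inequality for Lipschitz classes \citep[Corollary 19.35 and
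Example 19.7]{vdV} gives
\[
\E\sup\{|\mathbb G_n(z)-\mathbb G_n(z^*)|:z\in\Gamma,\ |z-z^*|\le\eta\}\le C\eta .
\]
Apply it with $\eta=2^j/\sqrt n$, multiply by $\sqrt n\,2^{-j(1+\lambda/2)}$ and
sum over $j\ge0$. This shows that the last term of (\ref{gain}) is
$O_P(1)\,y^{1+\lambda/2}$. By (\ref{up}), the left side of (\ref{gain}) is
bounded above by $O_P(1)$. Hence $y=O_P(1)$.

\textit{Step 4: limit.} Since $\sqrt n\,r_n\to\infty$, (\ref{exp}) applies at
all the observations on every ball of radius $K/\sqrt n$ about $z^*$. So,
uniformly on compact sets,
\[
n\big(P_nm(z^*+\Delta/\sqrt n)-P_nm(z^*)\big)
=\xi_n^\top\Delta+\tfrac12\Delta^\top S\Delta+o_P(1),\qquad
\xi_n:=\sqrt n\,P_n\partial_zm(z^*).
\]
The left side is concave in $u$, and $S_{11}$ is negative definite. Its global
maximum and maximizer in $u$ are therefore within $o_P(1)$ of those of the
quadratic function, locally uniformly in $\vartheta$. The maximized quadratic
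has the positive definite Hessian $\Omega$ in $\vartheta$. With Step 3, this
gives $\sqrt n((\widehat t,\hth)-z^*)=-S^{-1}\xi_n+o_P(1)$. Finally, $\xi_n$ is
centered because $\delta(z^*)=0$ and $\beta=0$, and the central limit theorem
applies. \qed\\

\noindent\textbf{Proof of Theorem \ref{t3}.}
Write $z=(\tau(\theta),\theta)$, $h=h(x,z)$ and $r:=1/(1-\kappa h)\le w^\kappa$.
By (\ref{power}), $\psi''(h+v)=\psi''(h)\psi''(rv)$. The function
$q(y):=\int_0^1(1-s)\psi''(sy)\,ds$ is positive, increasing and continuous on
$]-\infty,b[$, with $q(0)=1/2$. The feasible set in the definition of
$e_n(\theta)$ is
$\mathcal U_n(\theta)=\{u:r\,u^\top\og\le b\text{ at }X_1,\ldots,X_n\}$.
Outside this set $P_nm(\tau(\theta)+u,\theta)=-\infty$, and on it
\[
P_nm(\tau(\theta)+u,\theta)-P_nm(z)=u^\top\delta_n(z)-\mathcal R_n(u),\qquad
\mathcal R_n(u):=P_n[\psi''(h)(u^\top\og)^2q(r\,u^\top\og)] .
\]
Put $\mathcal H(u):=\frac12u^\top H(z)u$, and fix $\varepsilon\in]0,1[$. On
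$\{w^\kappa L\le K\}$, the factor $q$ tends to $1/2$ uniformly as $u\to0$. On
the complement, the integral of $WL^2$ is small for large $K$. There we use
$q\ge0$ and, for $u\in\mathcal U_n(\theta)$,
$q((1-\varepsilon)r\,u^\top\og)\le q((1-\varepsilon)b)$. By the ULLN and the
uniform positivity of $H$, there is $\eta>0$ such that, a.s.\ for large $n$,
\begin{equation}\label{sand}
\mathcal R_n(u)\ge(1-\varepsilon)\mathcal H(u),\qquad
\mathcal R_n((1-\varepsilon)u)\le(1-\varepsilon)\mathcal H(u)
\end{equation}
for all $\theta$ and all $u\in\mathcal U_n(\theta)$ with $|u|\le\eta$.

We claim that the supremum of $u^\top\delta_n(z)$ over these $(\theta,u)$ tends
to $0$ a.s. If not, a subsequence converges to a pair $(\theta,u)$ with
$u^\top\delta(z)>0$ and $(\tau(\theta)+u)^\top\og(X_i,\theta)\le b$ for all
$i\ge1$. Almost surely, the functions $g(X_i,\cdot)$ are dense in the support of
their law in $\mathcal C(\Theta,\R^l)$. So the last inequality holds $P_0$-a.s.
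Then, for $0<s\le1/2$,
\[
F(\tau(\theta)+su,\theta)\ge F(z)+s\,u^\top\delta(z)-s^2|u|^2q(b/2)P_0[WL^2],
\]
which contradicts the maximality of $\tau(\theta)$.

By the claim, the concave functions $u^\top\delta_n-\mathcal R_n$ and
$u^\top\delta_n-\mathcal H$ are eventually negative on
$\mathcal U_n(\theta)\cap\{|u|=\eta\}$, for all $\theta$. Both suprema may thus
be restricted to $|u|\le\eta$. Since $\mathcal U_n(\theta)$ is convex and
contains $0$, (\ref{sand}) yields
\[
(1-\varepsilon)e_n(\theta)\le\hD(\theta)-P_nm(z)\le e_n(\theta)/(1-\varepsilon).
\]
For the left inequality, evaluate at $(1-\varepsilon)u$. For the right one, use
\[
(1-\varepsilon)[u^\top\delta_n-(1-\varepsilon)\mathcal H(u)]
=(1-\varepsilon)u^\top\delta_n-\mathcal H((1-\varepsilon)u)\le e_n(\theta).
\]
As $\varepsilon$ is arbitrary, the theorem follows. \qed\\

\noindent The remaining proofs use two lemmas, in which
$\varphi=\varphi_\gamma$ with $\gamma\le1$.

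\begin{lemma}\label{l1}
Suppose that $s_n(\theta,\cdot)>0$, and put
$j_n(\theta):=\max_{u\in\mathbb S}(-u^\top P_ng(\theta))/s_n(\theta,u)$. Then,
with $j=j_n(\theta)$,
\[
\hD(\theta)\le\varphi(1/(1+j))+j\,\varphi'(1+nj).
\]
\end{lemma}

\begin{proof}
The case $j=0$ is clear. Otherwise $-P_ng(\theta)/j$ lies in the convex hull of
the $g(X_i,\theta)$. So $-P_ng(\theta)=\sum v_ig(X_i,\theta)$ with $v_i\ge0$ and
$\sum v_i=j$. The weights $Q_i=(n^{-1}+v_i)/(1+j)$ define an element of
$\cM_\theta$, and $1/(1+j)\le nQ_i\le1+nv_i$. By convexity,
$\varphi(nQ_i)\le\varphi(1/(1+j))+nv_i\varphi'(1+nj)$. Average over $i$ and use
weak duality.
\end{proof}

\begin{lemma}\label{l2}
Let $g=(U-\theta,V)$ and $\Theta=\R^d$, and suppose that $0$ is interior to the
convex hull of the $V_i$. Let $(\widetilde t_0,\widetilde t)$ solve the dual
problem for the constraint $V$ alone, and put
$Q_i:=\psi'(\widetilde t_0+\widetilde t^\top V_i)/n$. Then $\sum Q_i=1$ and
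$\sum Q_iV_i=0$. The value of that problem is $n^{-1}\sum\varphi(nQ_i)=\hD$, and
the unique minimizer of $\hD(\cdot)$ is $\hth=\sum Q_iU_i$.
\end{lemma}

\begin{proof}
The dual solution exists by the result recalled in Section 3. It is interior
because $\psi'$ tends to infinity at the right end of its domain. The first
order conditions give the two constraints and the value $n^{-1}\sum\varphi(nQ_i)$.
Padding the solution with zeros shows that every $\hD(\theta)$ is at least this
value. By weak duality, equality holds at $\theta=\sum Q_iU_i$. At any other
$\theta$, the gradient of $P_nm$ in the padded coordinates is
$\theta-\sum Q_iU_i\ne0$, so the inequality is strict.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{t4}.}
1) By the ULLN and the continuous mapping theorem, $a_nj_n\Rightarrow J$ in
$\mathcal C(\Theta)$. Also $a_n=o(n)$, since $\max_iL(X_i)=o(n)$ a.s. Lemma
\ref{l1} gives $\hD(\theta)\le b_nj_n(\theta)+o_P(b_n/a_n)$, uniformly in
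$\theta$.

For the lower bound, fix $\varepsilon\in]0,1[$ and let $u$ attain the maximum in
$j_n(\theta)$. Use the multiplier $(0,t)$ with
$t:=(1-\varepsilon)b_nu/s_n(\theta,u)$. Uniformly in $\theta$, we have
$|t|=O_P(b_n/a_n)=o_P(1)$, $t^\top g(X_i,\theta)\le(1-\varepsilon)b_n$, and
\[
\hD(\theta)\ge(1-\varepsilon)b_nj_n(\theta)-P_n\chi(t^\top g).
\]
If $\gamma<1$, then $\chi(s)\le C\min(s^2,|s|)$ for $s\le(1-\varepsilon)b$. The
last term is then at most $C|t|P_n[L\min(|t|L,1)]=o_P(b_n/a_n)$, because $L$ is
integrable. If $\gamma=1$, the same bound handles the observations with
$t^\top g\le1$. The others satisfy $L(X_i)>1/|t|$. By Potter's bound,
$nP_0(L>a_n/(Kb_n))\le C(Kb_n)^{\alpha+1}$, so there are $O_P(b_n^{\alpha+1})$
of them. Each contributes at most
$e^{(1-\varepsilon)b_n}/n=e^{-\varepsilon b_n}/a_n$, and their total is
$o_P(1/a_n)$. Thus $\sup_\theta|(a_n/b_n)\hD(\theta)-a_nj_n(\theta)|\to0$ in
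probability. The assertion on $\hth$ follows from the argmin continuous mapping
theorem.

2) Choose $a_n$ with $nP_0(|X|>a_n)\to1$. The points $X_i/a_n$ converge on
$\R^l\setminus\{0\}$ to a Poisson process $\Pi$, whose intensity has full
support and gives infinite mass to each open cone \citep[Proposition 3.21]{Res}.
So Assumption \ref{a3} holds with $s(\theta,u)=\max_{y\in\Pi}u^\top y$.

Fix $\theta_1\in O$, and put $v(\theta):=-\mu(\theta)/|\mu(\theta)|$ and
$v_1:=v(\theta_1)$. By compactness, $|v(\theta)-v_1|\ge\eta>0$ off $O$. For
every $K$, the following event has positive probability: all the points
$y\in\Pi$ with $|y|>1$ satisfy $|y/|y|-v_1|<\eta/2$, and the convex hull of
$\Pi\cup\{0\}$ contains $Kv_1$. On this event,
$J(\theta_1)\le|\mu(\theta_1)|/K$. For $\theta\notin O$, the unit vector $u$ in
the direction of $v(\theta)-v_1$ satisfies
$u^\top v(\theta)=-u^\top v_1\ge\eta/2$. Hence $s(\theta,u)\le1$ and
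$J(\theta)\ge\eta\min|\mu|/2$. Taking $K$ large, we see that
$J(\theta_1)<\min_{\Theta\setminus O}J$ with positive probability. This is an
open condition on $J$, and the portmanteau theorem gives the result. \qed\\

\noindent\textbf{Proof of Theorem \ref{t5}.}
An invertible linear map turns $g$ into $(U-\theta,V)$, where
$U=\Xi B^\top\Sigma^{-1}X\sim\mathcal N(\theta^\circ,\Xi)$ is independent of
$V=N-\rho(1,0,\ldots,0)^\top$, and $N=(N',y)$ is standard normal in
$\R\times\R^{k-1}$. By Lemma \ref{l2}, given the $V_i$,
\begin{equation}\label{cond}
\hth-\theta^\circ\sim\mathcal N\Big(0,\ \Xi\sum Q_i^2\Big).
\end{equation}

\textit{Step 1: the extreme points.} We use the usual scaling of the boundary
of a Gaussian sample; see \citet{CY}. Put $\epsilon:=1/R$ and
$s_i:=R(N_i'-R)$. The points $(s_i,y_i)$ have intensity
$e^{-s-\epsilon^2s^2/2}ds\otimes\mathcal N(0,I_{k-1})$. They converge to the
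Poisson process $\Pi$ with intensity $e^{-s}ds\otimes\mathcal N(0,I_{k-1})$. By
Skorokhod's theorem, we may suppose that they do so a.s.\ on the half-spaces
$\{s>-K\}$. For fixed $K'$, the expected number of points with $s_i<-K$ and
$s_i/2+K'|y_i|>-K'$ is at most
\[
\int_{-\infty}^{-K}e^{-s}\,\PP(K'|y|>|s|/2-K')\,ds,
\]
which tends to $0$ as $K\to\infty$. The same bound holds for $\Pi$.
Consequently, in probability and uniformly for $v$ bounded and
$\lambda=1+O(\epsilon)$,
\begin{equation}\label{hull}
\max_i(\lambda s_i+v^\top y_i)\to M(v):=\max_{(s,y)\in\Pi}(s+v^\top y).
\end{equation}
On bounded sets of $v$, only finitely many points come within $1$ of the
maximum. The function $M$ is convex and coercive. At a minimizer $v^*$, the
origin lies in the convex hull of the $y$-coordinates of the active points. By
general position there are a.s.\ exactly $k$ active points, and $0$ is interior
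to the simplex spanned by their $y$-coordinates. So $v^*$ is unique. Put
$c^*:=M(v^*)$, and let $p$ be the barycentric coordinates of $0$ in this
simplex, with the vertices in random order.

\textit{Step 2: the dual objective.} Write the affine function of the dual
problem as $h=f_0+f^\top N$, $f=(f_1,f_\perp)$. The objective is
\[
\Phi_n=\rho f_1-f^\top P_nN-P_n\chi(h).
\]
Introduce the affine coordinates $(\beta,c,v)$ by
\[
a:=-\rho+\epsilon^{1/2}\beta,\qquad f_0=a\epsilon,\qquad
f_1=b\epsilon-a\epsilon^2-bc\epsilon^3,\qquad f_\perp=b\epsilon^2v,
\]
and let them range over a bounded set. With
$\lambda:=f_1/(b\epsilon)=1+O(\epsilon)$,
\[
h(N_i)=b-b\epsilon^2\sigma_i,\qquad\sigma_i:=c-\lambda s_i-v^\top y_i .
\]
Thus $\Phi_n=-\infty$ unless all $\sigma_i\ge0$.

If $|N_i|\le R/3$, then $|h|\le b/2$ for large $n$, and there
$\chi(h)=h^2/2+(2-\gamma)h^3/6+O(h^4)$. The other observations satisfy
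$P_n[(1+|N|)^4\one_{\{|N|>R/3\}}]=O_P(\epsilon^j)$ for every $j$. For them
$\chi(h)\ge0$ and, if $\sigma_i\ge\eta>0$,
\begin{equation}\label{poly}
\psi'(h)\le(\eta\epsilon^2)^{-b},\qquad
\chi(h)\le C(\eta\epsilon^2)^{-b}(1+|N_i|).
\end{equation}
The empirical moments of $N$ are within $O_P(n^{-1/2})$ of the Gaussian ones,
and
\[
\E h^2=(a^2+b^2)\epsilon^2-2ab\epsilon^3+O(\epsilon^4),\qquad
\E h^3=(a^3+3ab^2)\epsilon^3+O(\epsilon^4).
\]
Substituting, we find uniformly
\begin{equation}\label{phi}
\Phi_n\le c_n-\epsilon^3\big(\beta^2/2+\rho bc+o_P(1)\big),
\end{equation}
with equality at points where $\min_i\sigma_i\ge\eta$.

The problem of minimizing $\beta^2/2+\rho bc$ subject to $c\ge M(v)$ has the
unique solution $(0,c^*,v^*)$. Take any small sphere about this point. By
(\ref{hull}) and (\ref{phi}), for $\eta$ small enough the value of $\Phi_n$ at
$(0,c^*+\eta,v^*)$ exceeds its supremum on the sphere, with probability
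arbitrarily close to one for large $n$. By concavity, the maximizer of $\Phi_n$
converges to $(0,c^*,v^*)$, and $\hD=c_n-\epsilon^3(\rho bc^*+o_P(1))$.

\textit{Step 3: the weights.} Let $\mathcal J$ index the $k$ observations that
converge to the active points. At the maximizer,
$\min_{i\notin\mathcal J}\sigma_i$ is bounded away from $0$ in probability. By
(\ref{poly}), $\sum_{i\notin\mathcal J}Q_i^2=o_P(\epsilon^2)$. Using
$\psi'(h)=1+h+O(h^2)$ on $\{|N|\le R/3\}$, and (\ref{poly}) elsewhere, we get
$\sum_{i\notin\mathcal J}Q_iN_i=f+O_P(\epsilon^2)$. The constraint
$\sum Q_iV_i=0$ then gives
\[
\sum_{j\in\mathcal J}Q_j(R+\epsilon s_j)=\rho+O_P(\epsilon),\qquad
\sum_{j\in\mathcal J}Q_jy_j=O_P(\epsilon^2).
\]
By affine independence, $(RQ_j/\rho)_{j\in\mathcal J}\to p$. Hence
$R^2\sum Q_i^2\to\rho^2|p|^2$. In view of (\ref{cond}), it only remains to
find the law of $(p,c^*)$.

\textit{Step 4: the law of $(p,c^*)$.} The computation is of the type carried
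out by \citet{GKT}. For $k$ points, let $(c,v)$ solve $s_j+v^\top y_j=c$. The
mean number of points of $\Pi$ above this hyperplane is $T:=e^{-c+|v|^2/2}$.
Let $\phi$ be the standard normal density on $\R^{k-1}$. By the Mecke formula,
the active points have density proportional to
\[
e^{-T}\,\one\{0\in\operatorname{conv}(y_j)\}\prod_je^{-s_j}\phi(y_j).
\]
Put $\zeta_j:=y_j-v$, so that $e^{-s_j}\phi(y_j)=T\phi(\zeta_j)$ and
$-v=\sum p_j\zeta_j$. The changes of variables $(s_j)\mapsto(c,v)$ and
$v\mapsto p$ each contribute a Jacobian proportional to the volume of
$\operatorname{conv}(\zeta_j)$, and $|dc|=dT/T$. So $(T,\zeta,p)$ has density
proportional to
$T^{k-1}e^{-T}\operatorname{vol}(\operatorname{conv}(\zeta_j))^2\prod_j\phi(\zeta_j)$.
Finally $c^*=|v^*|^2/2-\log T$. \qed\\

\noindent\textbf{Proof of Theorem \ref{t6}.}
We use the notation of Lemma \ref{l2} and put $f_i:=nQ_i$. By compactness of
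the sphere, $\min_u\max_iu^\top V_i\to\infty$ a.s. Lemma \ref{l1}, applied to
$V$, gives $P_n\varphi(f)\to0$, and therefore
\begin{equation}\label{flat}
P_n\min(|f-1|,1)\to0\quad\text{a.s.}
\end{equation}

1) Suppose that $P_nf^2$ stays bounded along a subsequence. Along it,
(\ref{flat}) gives $P_n|f-1|\to0$. By the Cauchy--Schwarz inequality,
\[
|P_nV|=|P_n[(1-f)V]|\le KP_n|f-1|+C\big(P_n[|V|^2\one_{\{|V|>K\}}]\big)^{1/2}.
\]
Letting $n$ and then $K$ tend to infinity gives $\E V=0$, a contradiction.
Hence $n\sum Q_i^2=P_nf^2\to\infty$ a.s. Now, if independent real variables
$U_i$ have densities bounded by $C$, then $\sum Q_iU_i$ has a density bounded by
$\sqrt2\,C(\sum Q_i^2)^{-1/2}$ \citep[Theorem 1.2]{RV}. Applying this
conditionally on the $V_i$, we get
\[
\sup_c\PP\big(\sqrt n\,|\hth-c|\le K\mid V_1,\ldots,V_n\big)
\le2\sqrt2\,CK\,(P_nf^2)^{-1/2}\to0,
\]
and dominated convergence gives the claim.

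2) The pair $(U,V)$ has a positive density on $\R^2$ and finite moments of all
orders, and $\mu(\theta)=(-\theta,-1)^\top$. So Schennach's hypotheses hold.
Given the $V_i$, the variable $\sqrt n\sum Q_iU_i$ is centered normal with
variance $P_n[f^2e^{-2V^2}]$.

By (\ref{flat}), the affine function $\widetilde t_0+\widetilde tV_i$ tends to
$0$ at observations lying in two separated bounded intervals. Hence
$(\widetilde t_0,\widetilde t)\to0$. For large $n$ we have $\widetilde t>0$,
because $\sum Q_iV_i=0>P_nV$. Let $V_{(n)}:=\max_iV_i\sim\sqrt{2\log n}$, so that
$\widetilde t_0+\widetilde tV_{(n)}<b$. If $V_i\le\frac34V_{(n)}$, then
\[
\widetilde t_0+\widetilde tV_i\le\tfrac34b+\tfrac14\widetilde t_0\le\tfrac45b .
\]
For these observations $f_i$ is bounded, and $f_i\to1$ uniformly for bounded
$V_i$. Their contribution to the variance thus tends to $\E e^{-2V^2}$. Since
$\sum Q_i^2\le1$, the other observations contribute at most
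$n\exp(-\frac98V_{(n)}^2)=n^{-5/4+o(1)}$. Therefore
$\sqrt n\sum Q_iU_i\Rightarrow\mathcal N(0,\E e^{-2V^2})$. In particular
$\sum Q_iU_i$ lies in $[-1,1]$ with probability tending to one, and it then
equals $\hth$ by Lemma \ref{l2}. \qed

\end{document}
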